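\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hrho}{\widehat{\rho}}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

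\begin{document}
\title{Yokonuma--Hecke algebras in arbitrary characteristic:\\ isomorphisms and Markov traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isomorphism theorem and the Markov traces for the Yokonuma--Hecke algebra $Y_{d,n}$ without assuming that $d$ is invertible. Over a field whose characteristic $p$ divides $d$, and for a non-zero deformation parameter, we prove that $Y_{d,n}$ is isomorphic to the group algebra of $G(d,1,n)$ if and only if $n<p$. For $n\geq p$ the two algebras have the same Cartan matrix but are not even Morita equivalent. We also classify these algebras up to isomorphism over $\F_p$. Then we classify the Markov traces on the finite, cyclotomic and affine Yokonuma--Hecke algebras, over every commutative ring and for all values of the parameters. They are the linear maps on the augmentation ideal of an explicit commutative ring.
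\end{abstract}

\section{Introduction}

\paragraph{1.1.} The Yokonuma--Hecke algebra $Y_{d,n}$ has braid generators $g_i$, framing generators $t_j$ of order $d$, and a quadratic relation $g_i^2=u^2+ve_ig_i$, where $e_i=\frac1d\sum_st_i^st_{i+1}^{-s}$. Jacon and Poulain d'Andecy proved two structural results about it. The first \cite[Theorem 3.1]{JP} makes explicit a theorem of Lusztig \cite[\S 34]{Lu}. It is an isomorphism
\begin{equation}\label{old}
Y_{d,n}\cong\bigoplus_{\mu\in\Comp_d(n)}\Mat_{m_\mu}(\cH_{\mu_1}\otimes\dots\otimes\cH_{\mu_d})
\end{equation}
over $\C[u^{\pm1},v]$, where $\cH_m$ is the Iwahori--Hecke algebra of $\mS_m$. The second \cite[Theorem 5.3]{JP} is deduced from it: over $\C[u^{\pm1},v^{\pm1}]$, the Markov traces on $\{Y_{d,n}\}_{n\geq1}$ form a free module of rank $2^d-1$.

Versions of (\ref{old}) are now known over smaller rings \cite{ER}, and for the affine and cyclotomic algebras \cite{CW,PA}. All of them need $d$ to be invertible. The algebra itself does not: with $T_i=u^{-1}g_i$ and $v=udz$, its relations have coefficients in $\Z[z]$. The resulting algebra $Y_{d,n}(z)$ is a Frobenius Hecke algebra in the sense of Rosso and Savage \cite{RS}; see also Mathas and Stroppel \cite{MS}. Our purpose is to determine what becomes of the two results of \cite{JP} in this generality.

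\paragraph{1.2.} Let $k$ be a field whose characteristic $p$ divides $d$. This happens for the parameters $u^2=q$, $v=d=q-1$ attached to $\mathrm{GL}_n(\F_q)$ whenever $p$ divides $q-1$, and then $z=\pm1$. As $v=0$ in $k$, the Iwahori--Hecke algebras become group algebras. The natural replacement for (\ref{old}) is therefore an isomorphism $Y_{d,n}(z)\cong kG(d,1,n)$.

In Section \ref{sec-iso} we find exactly when this holds. For $z\neq0$, \emph{the isomorphism exists if $n<p$, and if $n\geq p$ there is not even a Morita equivalence}. We also show that $Y_{d,n}(\lambda z)\cong Y_{d,n}(z)$ for all $n$ and all $\lambda\in\F_p^\times$, which completes the classification over the prime field. We do not decide whether $Y_{d,n}(z)\cong Y_{d,n}(z')$ when $n\geq p$ and $z'/z\notin\F_p$. Section \ref{sec-rep} gives the corresponding result block by block.

The range $n<p$ is the expected part. Isomorphisms of this kind, for primes not dividing the order of the reflection group, are due to Puig \cite{Pu} and to Kessar, Malle and Semeraro \cite{KMS}, and our argument is an elementary version of their lifting method. The main point is the converse. We use a theorem of Bate, Martin, R\"ohrle and Tange \cite{BMRT} in invariant theory to turn an arbitrary Morita equivalence into a copy of $\mS_n$ inside $Y_{d,n}(z)$, and we then compute an obstruction to the existence of that copy.

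\paragraph{1.3.} In Section \ref{sec-mark} we classify the Markov traces on the finite, cyclotomic and affine algebras simultaneously. There is no hypothesis on the ground ring, on $z$, on the unit $u$, or on the module of values. The proof does not use (\ref{old}).

For $d=1$, the Markov traces in type $B$ were classified by Geck and Lambropoulou \cite{GL}. Traces on the affine and cyclotomic Hecke algebras were constructed by Lambropoulou \cite{La}; they recover the skein module of the solid torus computed by Turaev \cite{Tu} and by Hoste and Kidwell \cite{HK}. For general $d$ and complex coefficients, families of traces on the affine and cyclotomic algebras were constructed in \cite{CP,PA}, and the classification was left open in \cite[\S 4]{PA}. Our existence proof adapts the relative traces of Chlouveraki and Poulain d'Andecy \cite{CP}, with generating series similar to the bubble slides of Brundan, Savage and Webster \cite{BSW}. The relations in our answer are a form of the E-system of Juyumaya and Lambropoulou \cite{JL}. What we prove is that the ring defined by this system, nilpotent elements included, accounts for every Markov trace.

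\paragraph{Notations.}
\begin{itemize}
\item $R$ is a commutative ring, $k$ is a field and $d\geq1$. Morita equivalences are linear over the ground field.
\item $s_i$ is the transposition $(i,i+1)$. Sums over $s$ run through $\Z/d\Z$.
\item $\Comp_e(n)$ is the set of $\mu\in\Z_{\geq0}^e$ with sum $n$. We write $\mS^\mu$ for the Young subgroup of $\mS_n$ and $m_\mu$ for its index.
\end{itemize}

\section{Definitions and first properties}

\subsection{The Yokonuma--Hecke algebra}

Let $z\in R$, $A:=R[t]/(t^d-1)$ and $\cA_n:=A^{\otimes n}$, with generators $t_1,\dots,t_n$. Put $E_{ij}:=\sum_st_i^st_j^{-s}$ and $E_i:=E_{i,i+1}$. The $R$-algebra $Y_{d,n}(z)$ is generated by $\cA_n$ and $T_1,\dots,T_{n-1}$, subject to the braid relations of type $A$ and to
\[T_if=s_i(f)T_i\quad(f\in\cA_n),\qquad T_i^2=1+zE_iT_i\ .\]
Thus $Y_{d,n}(0)=RG(d,1,n)$, and $Y_{1,n}(z)$ is an Iwahori--Hecke algebra. We will constantly use
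\[T_i^{-1}=T_i-zE_i\ ,\qquad E_{ij}^2=dE_{ij}\ ,\qquad E_{ij}\,t_i=E_{ij}\,t_j\ .\]

\subsection{Affine and cyclotomic algebras}

Let $B:=A[X^{\pm1}]$ and $\cP_n:=B^{\otimes n}=\cA_n[X_1^{\pm1},\dots,X_n^{\pm1}]$. Let $\iota_j:B\to\cP_n$ be the inclusion of the $j$-th factor. The affine algebra $\hY_n$ is generated by $\cP_n$ and the $T_i$, subject to the relations above and to
\[T_iX_iT_i=X_{i+1}\ ,\qquad T_iX_j=X_jT_i\quad(j\neq i,i+1)\ .\]
In particular $\hY_0=R$ and $\hY_1=B$.

We take the following facts from \cite[\S 3]{RS}. The elements $T_w$, $w\in\mS_n$, defined by reduced expressions, form a basis of $\hY_n$ over $\cP_n$ and of $Y_{d,n}(z)$ over $\cA_n$. The quotient of $\hY_n$ by $X_1=1$ is $Y_{d,n}(z)$. Finally,
\begin{equation}\label{bern}
T_if-s_i(f)T_i=z\,\frac{E_i\,(f-s_i(f))}{1-X_iX_{i+1}^{-1}}\qquad(f\in\cP_n),
\end{equation}
where the fraction lies in $\cP_n$. Hence the $\mS_n$-invariant elements of $\cP_n$ are central.

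For an ideal $\fa$ of $B$, let $Y_n^{\fa}$ be the quotient of $\hY_n$ by the ideal generated by $\iota_1(\fa)$. The choices $\fa=0$, $\fa=(f(X))$ and $\fa=(X-1)$ give the affine, cyclotomic and finite algebras respectively.

\subsection{A filtration}\label{sub-filt}

Suppose that $R=k$ has characteristic $p$ dividing $d$, and write $Y:=Y_{d,n}(z)$. Let $\fm$ be the radical of $\cA_n$. Then $I:=\fm Y=Y\fm$ is a nilpotent ideal, and $I^m=\fm^mY$. Since $E_{ij}^2=0$, we have $E_{ij}\in\fm$, so that $Y/I=(\cA_n/\fm)\rtimes\mS_n$. Nakayama's lemma and a comparison of dimensions give the following criterion.

\begin{lemma}\label{nak}
A morphism $Y_{d,n}(z')\to Y$ which fixes $\cA_n$ and sends each $T_i$ into $T_i+I$ is an isomorphism.
\end{lemma}

Suppose further that $d$ is a power of $p$, and put $y_j:=t_j-1$. Then $\cA_n=k[y_1,\dots,y_n]/(y_1^d,\dots,y_n^d)$ is graded, compatibly with the action of $\mS_n$. It is local, and $\fm$ is the kernel of the augmentation $\varepsilon:t_j\mapsto1$. Consequently
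\begin{equation}\label{gr}
Y/I=k\mS_n\qquad\text{and}\qquad\gr Y:=\bigoplus_{m\geq0}I^m/I^{m+1}\cong Y_{d,n}(0)\ .
\end{equation}

\section{The isomorphism theorem}\label{sec-iso}

\subsection{The statements}

The argument behind (\ref{old}) applies to the invertible part of $d$. We record what it gives; the case $D=1$ is (\ref{old}).

\begin{Prop}\label{dec}
Let $d=Dd'$ with $D$ and $d'$ coprime. Assume that $d'\in R^\times$ and that $t^{d'}-1$ is a product of monic linear factors over $R$. Then
\[Y_{d,n}(z)\cong\bigoplus_{\mu\in\Comp_{d'}(n)}\Mat_{m_\mu}\bigl(Y^\mu(z)\bigr)\ ,\qquad\text{where}\quad Y^\mu(z):=\bigotimes_{a=1}^{d'}Y_{D,\mu_a}(d'z)\ .\]
\end{Prop}

\begin{proof}
Write $\cA_n=\cA'\otimes\cA''$ and $E_i=E_i'E_i''$ according to $\Z/d\Z=\Z/d'\Z\times\Z/D\Z$. The algebra $\cA'$ has a basis of orthogonal idempotents $e_\chi$, $\chi\in\{1,\dots,d'\}^n$. We have $T_we_\chi=e_{w(\chi)}T_w$, and $e_\chi E_i'=d'e_\chi$ if $s_i(\chi)=\chi$.

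The sum of the $e_\chi$ over the orbit of type $\mu$ is central, and its $m_\mu$ terms are conjugate. The corresponding summand is therefore $\Mat_{m_\mu}(e_\chi Y_{d,n}(z)e_\chi)$, where we take $\chi$ with stabiliser $\mS^\mu$. This corner has the $\cA''$-basis $e_\chi T_w$, $w\in\mS^\mu$. Its generators $e_\chi\cA''$ and $e_\chi T_i$ ($s_i\in\mS^\mu$) satisfy the relations of $Y^\mu(z)$, and the resulting morphism sends a basis to a basis.
\end{proof}

Our first main result treats the case where $d$ is not invertible.

\begin{Th}\label{main}
Let $k$ be a field whose characteristic $p$ divides $d$, and let $z\in k^\times$.
\begin{enumerate}
\item[\rm(i)] If $n<p$, then $Y_{d,n}(z)\cong kG(d,1,n)$.
\item[\rm(ii)] If $n\geq p$, then $Y_{d,n}(z)$ is not Morita equivalent to $kG(d,1,n)$.
\item[\rm(iii)] For all $n$ and all $\lambda\in\F_p^\times$, we have $Y_{d,n}(\lambda z)\cong Y_{d,n}(z)$.
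\end{enumerate}
\end{Th}

\begin{Cor}
Let $p$ divide $d$ and let $z,z'\in\F_p$. The $\F_p$-algebras $Y_{d,n}(z)$ and $Y_{d,n}(z')$ are isomorphic if $n<p$, or if $z,z'$ are both zero or both non-zero. In all other cases they are not Morita equivalent.
\end{Cor}

\subsection{Preliminary results}

\begin{lemma}\label{git}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field, $I$ a nilpotent ideal, and $\gr\Lambda:=\bigoplus I^m/I^{m+1}$. If $\Lambda$ is Morita equivalent to $\gr\Lambda$, then the morphism of algebras $\Lambda\to\Lambda/I$ has a section.
\end{lemma}

\begin{proof}
We use \cite[Theorem 3.3]{BMRT}. Let a reductive group $G$ act on an affine variety, let $\gamma$ be a cocharacter, and suppose that $v'=\lim_{c\to0}\gamma(c)v$ exists and lies in $Gv$. The theorem says that $v'=gv$ for some $g\in G$ with $\lim_{c\to0}\gamma(c)g\gamma(c)^{-1}=1$.

Let $V=F^0\supseteq F^1\supseteq\dots\supseteq0$ be a finite-dimensional algebra with $F^iF^j\subseteq F^{i+j}$. Choose subspaces with $F^m=V_m\oplus F^{m+1}$, and let $\gamma(c)$ act on $V_m$ by $c^m$. Under the action of $\mathrm{GL}(V)$ on $\Hom(V\otimes V,V)$, the limit along $\gamma$ of the multiplication of $V$ is that of $\gr V$. We obtain:
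\begin{center}
$(*)$\quad if $V\cong\gr V$, then there is a filtered isomorphism $\gr V\to V$ inducing the identity on $\gr V$.
\end{center}

Let $e\in\Lambda$ be a sum of orthogonal primitive idempotents, one from each conjugacy class. Its image $\bar e\in\Lambda/I$ is an idempotent of the same kind in $\gr\Lambda$. Filter $e\Lambda e$ by the $eI^me$. By hypothesis, the basic algebras $e\Lambda e$ and $\bar e(\gr\Lambda)\bar e=\gr(e\Lambda e)$ are isomorphic. By $(*)$, some isomorphism induces the identity on $\bar e(\Lambda/I)\bar e$. It yields a Morita equivalence between $\Lambda$ and $\gr\Lambda$ which sends each simple $\Lambda/I$-module to itself. This equivalence preserves the dimensions of the simple modules, so it preserves the regular module. Thus $\Lambda\cong\gr\Lambda$, and a second application of $(*)$ gives the section.
\end{proof}

\emph{In the rest of this subsection, $k$ has characteristic $p$, $d>1$ is a power of $p$, $z\neq0$ and $n\geq p$.} We keep the notations of Subsection \ref{sub-filt}.

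\paragraph{Two families of linear forms.} Write $F\in\cA_p$ as $\sum F(\alpha)t^\alpha$ with $\alpha\in(\Z/d\Z)^p$, and $a\in A$ as $\sum a(g)t^g$ with $g\in\Z/d\Z$. Put $|\alpha|:=\alpha_1+\dots+\alpha_p$, and let $\nu:\cA_p\to A$ be the morphism $t_j\mapsto t$. Let $C$ be the group generated by the cycle $(1,\dots,p)$, and put $\Tr(h):=\sum_{c\in C}c(h)$.

For a $C$-invariant $F$ and $g\in\Z/d\Z$, set $\delta_g(F):=F(g,\dots,g)$. If $p\nmid g$, the set $\{\alpha\,:\,|\alpha|=g\}$ consists of $d^{p-1}/p$ free $C$-orbits. In that case, let $\sigma_g(F)$ be the sum of the $F(\alpha)$ over representatives of these orbits. For $h\in\cA_p$ we have
\begin{equation}\label{f1}
\delta_g(\Tr h)=0\ ,\qquad\sigma_g(\Tr h)=\nu(h)(g)\ .
\end{equation}
For $\emptyset\neq S\subseteq[p]:=\{1,\dots,p\}$, let $E_S$ be the sum of the $t^\alpha$ with $\alpha$ supported on $S$ and $|\alpha|=0$. Thus $E_S=\prod_{j\in S\setminus\{i\}}E_{ij}$ for any $i\in S$. If $f\in\cA_p$ and $a=\nu(f)$, then $E_{[p]}f=\sum_\alpha a(|\alpha|)t^\alpha$, so that
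\begin{equation}\label{f2}
\delta_g(E_{[p]}f)=a(pg)\ ,\qquad\sigma_g(E_{[p]}f)=\frac{d^{p-1}}{p}\,a(g)\ .
\end{equation}

\begin{lemma}\label{two}
If $p=2$, the equation $f\,s_1(f)=1+zE_1f$ has no solution $f\in\cA_2$.
\end{lemma}

\begin{proof}
Let $f$ be a solution. Write $a:=\nu(f)=a_0+a_1$, where $a_0$ and $a_1$ are supported on the even and the odd elements of $\Z/d\Z$ respectively. For any total order on the exponents,
\[f\,s_1(f)=\sum_\alpha f(\alpha)^2\,t^{(|\alpha|,|\alpha|)}+\Tr(h)\ ,\qquad h:=\sum_{\alpha<\beta}f(\alpha)f(\beta)\,t^{\alpha+s_1(\beta)}\ .\]
The odd part of $\nu(h)$ is $a_0a_1$. Applying $\delta_g$ and $\sigma_g$ to the equation, we get from (\ref{f1}) and (\ref{f2})
\[a(0)^2=1+za(0)\ ,\qquad a(g)^2=za(2g)\quad(g\neq0)\ ,\qquad a_0a_1=z\,\frac d2\,a_1\ .\]
The first relation gives $a(0)\neq0$. The second then shows successively that $a(d/2),a(d/4),\dots,a(1)$ are non-zero. So $a_0\neq0$ and $a_1\neq0$.

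If $d=2$, the third relation gives $a(0)=z$, which contradicts the first. If $d\geq4$, it gives $a_0a_1=0$. Then neither $a_0$ nor $a_1$ is a unit of the local ring $A$, so $\varepsilon(f)=0$. But the equation implies $\varepsilon(f)^2=1$.
\end{proof}

\paragraph{A symmetriser.} Let $p$ be odd and put $G_i:=(1+\frac z2E_i)T_i$; compare \cite[\S 6.2]{JP} and the spherical modules of \cite{MS}. The $G_i$ satisfy the braid relations. Indeed, moving the factors in $\cA_n$ to the left produces on both sides of the relation of length three the product of the $1+\frac z2E_{ab}$ with $i\leq a<b\leq i+2$. The resulting elements $G_w$ form an $\cA_n$-basis of $Y$. From $E_i^2=0$ we obtain $G_i(1+G_i)=(1+zE_i)(1+G_i)$.

Let $x_m:=\sum_{w\in\mS_m}G_w$ and $x:=x_p$. For $i<m$, the element $1+G_i$ is both a left and a right factor of $x_m$. Hence
\begin{equation}\label{sym}
G_i\,f\,x_m=(1+zE_i)\,s_i(f)\,x_m\qquad(i<m,\ f\in\cA_n)\ .
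\end{equation}
It follows that $Yx$ is free over $\cA_n$ with basis $\{G_cx\}$, where $c$ runs through the representatives of minimal length of $\mS_n/\mS_p$. The mirror statements hold for $xY$.

\begin{lemma}\label{odd}
If $p$ is odd, then $x\gamma x\neq0$ for every $\gamma\in1+I$.
\end{lemma}

\begin{proof}
Define $Y\to Y_{d,p}(z)$ by sending $fT_w$ to $0$ if $w\notin\mS_p$, and by setting $t_{p+1}=\dots=t_n=1$ in $f$ otherwise. This is a map of $Y_{d,p}(z)$-bimodules which sends $1+I$ into $1+I$. We may therefore assume $n=p$.

Then $Yx=\cA_px$ is free of rank one, and $x_{p-1}\gamma x=fx$ for some $f\in\cA_p$. Reduction modulo $I$ gives $\varepsilon(f)=(p-1)!\neq0$. For $i<p-1$, compute $G_ifx$ by (\ref{sym}) with $m=p-1$ and with $m=p$. This gives $(1+zE_i)f=(1+zE_i)s_i(f)$, so $f$ is $\mS_{p-1}$-invariant. We can thus put $f_i:=w(f)$ for any $w\in\mS_p$ with $w(p)=i$.

The element $F_S:=E_Sf_i$ does not depend on $i\in S$, and $w(F_S)=F_{w(S)}$. Since $x=\sum_{i=1}^pG_iG_{i+1}\cdots G_{p-1}x_{p-1}$, Formula (\ref{sym}) gives $x\gamma x=Nx$ with
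\[N=\sum_{i=1}^pf_i\prod_{j>i}(1+zE_{ij})=\sum_{\emptyset\neq S\subseteq[p]}z^{|S|-1}F_S=\Tr(h)+z^{p-1}E_{[p]}f\ .\]
Here $h$ is the sum of the $z^{|S|-1}F_S$ over representatives of the $C$-orbits of proper non-empty subsets; all these orbits are free. As $\nu(E_S)=d^{|S|-1}$, only the orbit of singletons contributes to $\nu(h)$. So $\nu(h)=a$, where $a:=\nu(f)$.

Since $p\geq3$, the integer $d^{p-1}/p$ is divisible by $p$. Hence (\ref{f1}) and (\ref{f2}) give
\[\delta_g(N)=z^{p-1}a(pg)\quad\text{for all }g\ ,\qquad\sigma_g(N)=a(g)\quad\text{for }p\nmid g\ .\]
If $N$ were zero, then $a$ would be zero, contradicting $\varepsilon(a)=\varepsilon(f)\neq0$.
\end{proof}

\begin{Prop}\label{nolift}
There is no group morphism $\varphi:\mS_n\to Y^\times$ with $\varphi(s_i)\in T_i+I$ for all $i$.
\end{Prop}

\begin{proof}
Suppose that $\varphi$ exists. By Nakayama's lemma, the $\varphi(w)$ form an $\cA_n$-basis of $Y$. In particular $Y$ is a free right $k\mS_n$-module through $\varphi$.

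Let $p=2$. The $Y$-module $Y\otimes_{k\mS_n}k$ is free over $\cA_n$ on $\xi:=1\otimes1$. Write $T_1\xi=f\xi$ with $f\in\cA_n$. The quadratic relation gives $f\,s_1(f)=1+zE_1f$. Setting $t_3=\dots=t_n=1$ contradicts Lemma \ref{two}.

Let $p$ be odd, and let $\mS_p$ act on $V:=Yx$ through $\varphi$. Each quotient
\[\fm^mV/\fm^{m+1}V\cong(\fm^m/\fm^{m+1})\otimes k[\mS_n/\mS_p]\]
is a permutation module, on pairs consisting of a monomial in the $y_j$ and a coset. The stabilisers are intersections of conjugates of Young subgroups, so they are generated by transpositions. They admit no non-zero morphism to $(k,+)$. By Shapiro's lemma, $H^1(\mS_p,-)$ vanishes on each quotient, and hence on $\fm V$.

The class of $x$ in $V/\fm V$ is fixed by $\mS_p$, so it lifts to a fixed vector $\alpha x$ with $\alpha\in1+I$. The same argument on the other side gives $\alpha'\in1+I$ such that $x\alpha'$ is fixed under right multiplication by $\varphi(\mS_p)$. By freeness, $x\alpha'=\beta\sum_{w\in\mS_p}\varphi(w)$ for some $\beta\in Y$. Therefore $x\alpha'\alpha x=p!\,\beta\alpha x=0$, which contradicts Lemma \ref{odd}.
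\end{proof}

\subsection{Proof of Theorem \ref{main}}

Now $d$ is any multiple of $p$, and $Y$, $I$ are as in Subsection \ref{sub-filt}.

\medskip
\textbf{(i)} Let $Z$ be the centraliser of $\cA_n$ in $Y$, and put $U_m:=1+(Z\cap I^m)$ for $m\geq1$. These are normal subgroups of the group $\Gamma$ generated by $U_1$ and the $T_i$. They are trivial for large $m$. As $E_iT_i\in Z\cap I$, we have $T_i^2\in U_1$, so $s_i\mapsto T_i$ defines a morphism $\mS_n\to\Gamma/U_1$.

The groups $U_m/U_{m+1}$ are abelian and killed by $p$. Since $n<p$, we have $H^2(\mS_n,U_m/U_{m+1})=0$, and the morphism lifts step by step to $\varphi:\mS_n\to\Gamma$. From $\varphi(s_i)\in T_iU_1$ we get $\varphi(w)f\varphi(w)^{-1}=w(f)$ for $f\in\cA_n$. So $\varphi$ extends to a morphism $Y_{d,n}(0)\to Y$, which is an isomorphism by Lemma \ref{nak}.

\medskip
\textbf{(ii)} We may assume $k$ algebraically closed. Apply Proposition \ref{dec} with $D$ the $p$-part of $d$, and put $\Lambda(z):=\bigoplus_\mu Y^\mu(z)$. Let $I$ now be the ideal of $\Lambda(z)$ generated by the $t_j-1$. By (\ref{gr}), $\gr\Lambda(z)\cong\Lambda(0)$.

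A Morita equivalence between $Y_{d,n}(z)$ and $Y_{d,n}(0)$ would give one between $\Lambda(z)$ and $\Lambda(0)$. By Lemma \ref{git}, the map $\Lambda(z)\to\bigoplus_\mu k\mS^\mu$ would then have a section. Its component at $\mu=(n,0,\dots,0)$ would contradict Proposition \ref{nolift} for $Y_{D,n}(d'z)$.

\medskip
\textbf{(iii)} We use a change of variables in a localisation of $\hY_n$, in the manner of Lusztig \cite{Lu2}. Let $\mathcal K:=\cA_n\otimes k(X_1,\dots,X_n)$ and $c_{ij}:=(1-X_iX_j^{-1})^{-1}$. For distinct $i,j,l$ we have
\[E_{ij}^2=0\ ,\qquad E_{ij}E_{jl}=E_{ij}E_{il}\ ,\qquad c_{ij}+c_{ji}=1\ ,\qquad c_{ij}c_{jl}=c_{il}(c_{ij}+c_{jl}-1)\ .\]
Expanding with these identities shows that the elements $s_i+zE_ic_{i,i+1}$ of $\mathcal K\rtimes\mS_n$ satisfy the relations of the $T_i$ in $\hY_n$. The image of $T_w$ is $w$ plus terms of smaller length, so we may regard $\hY_n$ as a subalgebra of $\mathcal K\rtimes\mS_n$.

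Represent $\lambda$ by a positive integer, and put $P(Q):=1+Q+\dots+Q^{\lambda-1}$ and $Q_i:=X_iX_{i+1}^{-1}$. Replacing $(z,X_j)$ by $(\lambda z,X_j^\lambda)$ above, we see that $\cA_n$ and the elements
\[T_i':=s_i+\frac{\lambda zE_i}{1-Q_i^\lambda}=T_i+\frac{zE_i}{P(Q_i)}\cdot\frac{\lambda-P(Q_i)}{1-Q_i}\]
satisfy the relations of $Y_{d,n}(\lambda z)$. The last fraction is a polynomial in $Q_i$. So $T_i'\in\hY_n[\pi^{-1}]$, where $\pi:=\prod_{i\neq j}P(X_iX_j^{-1})$ is central.

The quotient map $\hY_n\to Y$ sends every $X_j$ into $1+I$. It thus sends $\pi$ to a unit, and extends to $\hY_n[\pi^{-1}]$. The image of $T_i'$ lies in $T_i+I$, and Lemma \ref{nak} applies.\hfill$\square$

\section{Applications to representation theory}\label{sec-rep}

Theorem \ref{main} can be refined block by block. The difference between the two algebras is not detected by their simple modules or Cartan numbers. (Simple modules of general Frobenius Hecke algebras are classified in \cite{MS}.)

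\begin{Cor}
Let $k$ be algebraically closed of characteristic $p$ dividing $d$. Let $z\in k^\times$, and write $d=Dd'$ with $D$ the $p$-part of $d$.
\begin{enumerate}
\item[\rm(i)] The summands in Proposition \ref{dec} are the blocks of $Y_{d,n}(z)$. The simple modules are indexed by the $d'$-tuples of $p$-regular partitions of total size $n$. Their dimensions and the Cartan matrix are those of $kG(d,1,n)$.
\item[\rm(ii)] The blocks of $Y_{d,n}(z)$ and $kG(d,1,n)$ indexed by $\mu$ are isomorphic if $\mu_a<p$ for all $a$. Otherwise they are not Morita equivalent.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) By (\ref{gr}), the simple modules of $\Lambda:=Y^\mu(z)$ and of $\gr\Lambda\cong Y^\mu(0)$ are those of $k\mS^\mu$. For idempotents $e,e'$ we have $\dim e\Lambda e'=\dim\bar e(\gr\Lambda)\bar e'$, so the Cartan matrices agree. The group $\prod_aG(D,1,\mu_a)$ has a normal $p$-subgroup containing its own centraliser. Hence $Y^\mu(0)$ has a single block, and so does $\Lambda$.

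(ii) The first assertion follows from Theorem \ref{main}(i). Suppose that $\mu_a\geq p$ and that the blocks are Morita equivalent. Lemma \ref{git} gives a section of $Y^\mu(z)\to k\mS^\mu$. Compose it with the morphism $Y^\mu(z)\to Y_{D,\mu_a}(d'z)$ which sends the generators of the other tensor factors to $1$. The result contradicts Proposition \ref{nolift}.
\end{proof}

\section{Classification of Markov traces}\label{sec-mark}

In this section $R$ is any commutative ring, $z\in R$, $u\in R^\times$, and $\fa$ is any ideal of $B$. We put $\theta:=u^{-1}$.

\subsection{The statement}

A \emph{Markov trace} on $\{Y_n^\fa\}_{n\geq1}$ with values in an $R$-module $M$ is a family of linear maps $\tau_n:Y_n^\fa\to M$ such that, for $x,y\in Y_n^\fa$,
\[\text{(M1)}\quad\tau_n(xy)=\tau_n(yx)\ ,\qquad\qquad\text{(M2$^\pm$)}\quad\tau_{n+1}(xT_n^{\pm1})=\theta^{\pm1}\tau_n(x)\ .\]
With $g_i=uT_i$, this is the definition of \cite{JP}.

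Let $\cS$ be the symmetric algebra of the free $R$-module $B$, and $\cS^+$ its augmentation ideal. For $b\in B$, let $[b]\in\cS$ be the corresponding element of degree one, and set
\[r(b):=(u^{-1}-u)\,[b]-z\sum_s[t^{-s}]\,[t^sb]\ .\]
Let $\cE$ be the quotient of $\cS$ by the ideal generated by $r(B)$ and $[\fa]$, and let $\cE^+$ be the image of $\cS^+$. Finally, for $b,b_1,\dots,b_n\in B$, put
\[\iota_j'(b):=T_{j-1}\cdots T_1\,\iota_1(b)\,T_1^{-1}\cdots T_{j-1}^{-1}\ ,\qquad\langle b_1,\dots,b_n\rangle:=\iota_1'(b_1)\cdots\iota_n'(b_n)\ .\]
By the braid relations, $T_i$ commutes with $\iota_j'(b)$ for $i\neq j-1,j$.

\begin{Th}\label{mark}
There is a Markov trace $\{\rho_n\}_{n\geq1}$ on $\{Y_n^\fa\}_{n\geq1}$ with values in $\cE^+$ such that
\[\rho_n(\langle b_1,\dots,b_n\rangle)=[b_1]\cdots[b_n]\ .\]
For every $R$-module $M$, the map $\lambda\mapsto\{\lambda\circ\rho_n\}_{n\geq1}$ is an isomorphism from $\Hom_R(\cE^+,M)$ onto the module of Markov traces with values in $M$.
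\end{Th}

We first classify the families of linear maps on $\{\hY_n\}_{n\geq1}$ which satisfy (M1) and (M2$^+$). We call them \emph{positive traces}.

\subsection{Preliminary lemmas}

Fix $n\geq1$, and for $m\in\Z$ let $\Delta_m:=(X_{n+1}^m-X_n^m)/(1-X_nX_{n+1}^{-1})$. By (\ref{bern}),
\begin{equation}\label{pass}
T_nX_{n+1}^m=X_n^mT_n+zE_n\Delta_m\ ,\qquad X_{n+1}^mT_n=T_nX_n^m+zE_n\Delta_m\ .
\end{equation}
Together with the quadratic relation, this gives
\[T_nX_n^mT_n^{-1}=X_{n+1}^m+zE_nT_n(X_{n+1}^m-X_n^m-\Delta_m)=X_{n+1}^m-\sgn(m)\,zE_nT_n\sum_{j\in J_m}X_{n+1}^jX_n^{m-j}\ ,\]
where $J_m:=\{0,\dots,m-1\}$ for $m\geq0$ and $J_m:=\{m,\dots,-1\}$ for $m<0$. Applying (\ref{pass}) once more, we find
\begin{equation}\label{star}
T_nX_n^mT_n^{-1}=X_{n+1}^m-z^2dE_n\sum_{i\in L_m}|m-i|\,X_n^{m-i}X_{n+1}^i-\sgn(m)\,z\sum_{j\in J_m}X_n^jE_nT_nX_n^{m-j}\ ,
\end{equation}
where $L_m:=\{1,\dots,m-1\}$ for $m\geq0$ and $L_m:=\{m+1,\dots,0\}$ for $m<0$. Note that $|i|<|m|$ for $i\in L_m$.

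Let $K_n\subseteq\hY_{n+1}$ be the span of $\hY_nT_n\hY_n$. It is stable under multiplication by $t_{n+1}$, and it contains $E_nT_n=\sum_st_n^sT_nt_n^{-s}$.

\begin{lemma}\label{bimod}
\begin{enumerate}
\item[\rm(i)] The map $(x\otimes y,\,x'\otimes b)\mapsto xT_ny+x'\iota_{n+1}(b)$ is an isomorphism of $\hY_n$-bimodules
\[(\hY_n\otimes_{\hY_{n-1}}\hY_n)\oplus(\hY_n\otimes B)\to\hY_{n+1}\ .\]
\item[\rm(ii)] We have $\hY_{n+1}=K_n+\hY_n\,\iota_{n+1}'(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b$ run through a basis of $B$. As a left $\hY_n$-module, $\hY_{n+1}$ has the basis $\iota_{n+1}(b)T_nT_{n-1}\cdots T_j$, $1\leq j\leq n+1$. Likewise, the first summand has the basis $1\otimes\iota_n(b)T_{n-1}\cdots T_j$, $1\leq j\leq n$. By (\ref{bern}), the image of this last element is congruent to $\iota_{n+1}(b)T_n\cdots T_j$ modulo $\hY_n\iota_{n+1}(B)$. The claim follows.

(ii) Multiply (\ref{star}) on the left by $\iota_{n+1}(a)$, $a\in A$. Induction on $|m|$ shows that $\iota_{n+1}(aX^m)$ lies in $K_n+\hY_nT_n\hY_nT_n^{-1}$. By (i), this sum is all of $\hY_{n+1}$, which proves the case $n=1$. For $n\geq2$, insert $\hY_n=K_{n-1}+\hY_{n-1}\iota_n'(B)$ between $T_n$ and $T_n^{-1}$. We have $T_nK_{n-1}T_n^{-1}\subseteq K_n$, because $T_nT_{n-1}T_n^{-1}=T_{n-1}^{-1}T_nT_{n-1}$.
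\end{proof}

\begin{lemma}\label{rel}
There are $\cS$-linear maps of $\hY_n$-bimodules $\tr_n:\hY_{n+1}\otimes\cS\to\hY_n\otimes\cS$, $n\geq0$, such that $\tr_0(b)=[b]$ and, for $n\geq1$, $x\in\hY_n$ and $b\in B$,
\[\tr_n(T_n)=\theta\ ,\qquad\tr_n(T_nxT_n^{-1})=\tr_{n-1}(x)\ ,\qquad\tr_n\bigl(T_n\iota_{n+1}(b)\bigr)=\tr_n\bigl(\iota_{n+1}(b)T_n\bigr)\ .\]
\end{lemma}

\begin{proof}
Define linear maps $\beta_n:B\to\cP_n\otimes\cS$ by $\beta_0(b)=[b]$ and, for $a\in A$ and $m\in\Z$,
\begin{equation}\label{rec}
\beta_{n-1}(aX^m)=\beta_n(aX^m)-z^2d\sum_{i\in L_m}|m-i|\,X_n^{m-i}\sum_st_n^s\,\beta_n(t^{-s}aX^i)-\theta zdm\,\iota_n(aX^m)\ .
\end{equation}
This determines $\beta_n$ from $\beta_{n-1}$ by induction on $|m|$.

We claim that the values of $\beta_n$ are $\mS_n$-invariant. By base change we may take $R=\Z[z,u^{\pm1}]$. Adjoin one more copy of $A$, with generator $t_0$, and an indeterminate $\zeta$. Set $\beta_{n,m}:=\sum_st_0^s\beta_n(t^{-s}X^m)$ and
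\[F_n^+:=\theta+z\sum_{m\geq1}\beta_{n,m}\,\zeta^m\ ,\qquad F_n^-:=\theta-z\sum_{m\geq0}\beta_{n,-m}\,\zeta^m\ .\]
Then (\ref{rec}) becomes
\[F_{n-1}^\pm=\Bigl(1-z^2dE_{0n}\sum_{m\geq1}mX_n^{\pm m}\zeta^m\Bigr)F_n^\pm\ .\]
So $F_n^\pm$ is $F_0^\pm$ divided by a product of $n$ factors which $\mS_n$ permutes. As $z$ is not a zero divisor, the claim follows.

The values of $\beta_n$ are therefore central. By Lemma \ref{bimod}(i), the formulas
\[\tr_n(xT_ny):=\theta xy\ ,\qquad\tr_n\bigl(x\,\iota_{n+1}(b)\bigr):=x\,\beta_n(b)\qquad(x,y\in\hY_n)\]
define a map of bimodules. The third identity of the lemma follows from (\ref{pass}). Both sides of the second identity are $\hY_{n-1}$-bimodule maps in $x$, so it suffices to treat $x=T_{n-1}$ (if $n\geq2$) and $x=\iota_n(aX^m)$. The first case follows from the braid relation, and the second from (\ref{star}) and (\ref{rec}).
\end{proof}

Let $\hrho_n:=\tr_0\circ\dots\circ\tr_{n-1}$. For $n\geq1$ it maps $\hY_n$ to $\cS^+$. Lemma \ref{rel} gives $\tr_{j-1}(\iota_j'(b))=[b]$, and hence $\hrho_n(\langle b_1,\dots,b_n\rangle)=[b_1]\cdots[b_n]$.

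\begin{lemma}\label{exist}
The family $\{\hrho_n\}_{n\geq1}$ is a positive trace.
\end{lemma}

\begin{proof}
Condition (M2$^+$) is clear, and so is (M1) for $\hrho_1$. Assume (M1) for $\hrho_n$. Then $\hrho_{n+1}(xy)=\hrho_{n+1}(yx)$ for $x\in\hY_{n+1}$ and $y\in\hY_n$. As $\hY_n$ and $T_n^{\pm1}$ generate $\hY_{n+1}$, only $y=T_n$ remains to be treated.

For $x\in\hY_n\iota_{n+1}(B)$, the required equality follows from the third identity of Lemma \ref{rel}. For $x=aT_nb$ with $a,b\in\hY_n$, it says that $\hrho_{n+1}(T_naT_nb)$ is symmetric in $a$ and $b$. Writing the second $T_n$ as $T_n^{-1}+zE_n$, we get
\[\hrho_{n+1}(T_naT_nb)=\hrho_{n-1}\bigl(\tr_{n-1}(a)\tr_{n-1}(b)\bigr)+z\theta\sum_s\hrho_n(t_n^{-s}a\,t_n^sb)\ ,\]
and both terms are symmetric by induction.
\end{proof}

\begin{lemma}\label{uniq}
Every positive trace $\{\tau_n\}$ with values in $M$ equals $\{\lambda\circ\hrho_n\}$ for a unique linear map $\lambda:\cS^+\to M$.
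\end{lemma}

\begin{proof}
\textbf{1.} Let $2\leq m\leq n$. For $Q=\iota_{m+1}'(b_{m+1})\cdots\iota_n'(b_n)$, put $Q^-:=\iota_m'(b_{m+1})\cdots\iota_{n-1}'(b_n)$. We claim that
\begin{equation}\label{destab}
\tau_n(y\,T_{m-1}\,y'Q)=\theta\,\tau_{n-1}(yy'Q^-)\qquad(y,y'\in\hY_{m-1})\ .
\end{equation}
Indeed, $c:=T_m\cdots T_{n-1}$ commutes with $y$ and $y'$, and $c^{-1}Qc=Q^-$. Moreover $c^{-1}T_{m-1}c=hT_{n-1}h^{-1}$, where $h:=T_{m-1}\cdots T_{n-2}\in\hY_{n-1}$. So (\ref{destab}) follows from (M1) and (M2$^+$).

By (\ref{destab}), Lemma \ref{bimod}(ii) and induction on $m$, a positive trace which vanishes on all the $\langle b_1,\dots,b_n\rangle$ vanishes on $\hY_m\iota_{m+1}'(B)\cdots\iota_n'(B)$ for all $n\geq m\geq1$. It is therefore zero.

\medskip
\textbf{2.} We show that $\tau_n(\langle b_1,\dots,b_n\rangle)$ is symmetric in the $b_j$. For $b,c\in B=\hY_1$, consider
\[\omega:=b\,T_1cT_1^{-1}-T_1^{-1}cT_1\,b\in\hY_2\ .\]
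The element $T_1cT_1^{-1}-T_1^{-1}cT_1=z(cE_1T_1-E_1T_1c)$ lies in $K_1$ and is killed by $\tr_1$. By Lemma \ref{bimod}(i), the left and right actions of $B$ on $\hY_2/K_1$ agree. Hence $\omega\in K_1$ and $\tr_1(\omega)=b[c]-[c]b=0$. In other words,
\[\omega=\sum_lx_lT_1y_l\qquad\text{with}\quad x_l,y_l\in B\quad\text{and}\quad\sum_lx_ly_l=0\ .\]
Conjugation by $(T_{i-1}\cdots T_1)(T_i\cdots T_2)$ sends $\iota_1$ to $\iota_i'$ and $T_1$ to $T_i$. It gives
\[\iota_i'(b)\iota_{i+1}'(c)-T_i^{-1}\iota_i'(c)\iota_{i+1}'(b)T_i=\sum_l\iota_i'(x_l)\,T_i\,\iota_i'(y_l)\ .\]
Take $b=b_i$ and $c=b_{i+1}$. Multiply on the left by $\iota_1'(b_1)\cdots\iota_{i-1}'(b_{i-1})$ and on the right by $\iota_{i+2}'(b_{i+2})\cdots\iota_n'(b_n)$; both factors commute with $T_i$. Now apply $\tau_n$. The right-hand side vanishes by (\ref{destab}), so $b_i$ and $b_{i+1}$ may be exchanged.

\medskip
\textbf{3.} We can thus define $\lambda$ by $\lambda([b_1]\cdots[b_n]):=\tau_n(\langle b_1,\dots,b_n\rangle)$, and this is the only possible choice. By the first step, the positive trace $\{\tau_n-\lambda\circ\hrho_n\}$ is zero.
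\end{proof}

\subsection{Proof of Theorem \ref{mark}}

By Lemmas \ref{exist} and \ref{uniq}, the Markov traces on $\{Y_n^\fa\}$ correspond to the linear maps $\cS^+\to M$ which kill all the elements
\[\hrho_n\bigl(x\,\iota_1(a)\bigr)\qquad\text{and}\qquad\hrho_{n+1}(xT_n^{-1})-u\,\hrho_n(x)\qquad(n\geq1,\ x\in\hY_n,\ a\in\fa)\ .\]
We determine the span of each family. The map $\eta_n:=\tr_1\circ\dots\circ\tr_{n-1}:\hY_n\to B\otimes\cS$ is a map of $B$-bimodules. It sends $\langle b_1,\dots,b_n\rangle$ to $b_1\otimes[b_2]\cdots[b_n]$, so the images of the $\eta_n$ span $B\otimes\cS$.

We have $\hrho_n(x\iota_1(a))=\tr_0(\eta_n(x)a)$. So the first family spans the ideal generated by $[\fa]$.

For the second family, (\ref{rec}) gives $\tr_n(t_{n+1}^{-s})=[t^{-s}]$. Put $h:=T_{n-1}\cdots T_1$, so that $t_n=ht_1h^{-1}$, and extend $r$ to an $\cS$-linear map $B\otimes\cS\to\cS$. Then
\[\hrho_{n+1}(xT_n^{-1})-u\,\hrho_n(x)=(u^{-1}-u)\,\hrho_n(x)-z\sum_s[t^{-s}]\,\hrho_n(xt_n^s)=r\bigl(\eta_n(h^{-1}xh)\bigr)\ .\]
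So the second family spans the ideal generated by $r(B)$. The theorem follows, with $\rho_n$ induced by $\hrho_n$.\hfill$\square$

\subsection{Bases and dimensions}

We first make the classification explicit when $v=udz$ is invertible.

\begin{Cor}\label{basis}
Assume that $zd\in R^\times$ and that $t^d-1=\prod_{a=1}^d(t-\xi_a)$ over $R$. Put $\epsilon_a:=\frac1d\sum_s\xi_a^{-s}t^s$. Suppose that either $\fa=0$ and $J:=\Z\setminus\{0\}$, or $\fa=(f)$ and $J:=\{1,\dots,N-1\}$, where $f\in R[X]$ is monic of degree $N\geq1$ with $f(0)\in R^\times$.

Then $\cE^+$ is free, with basis the products $\prod_{a\in S}M_a$. Here $S$ is a non-empty subset of $\{1,\dots,d\}$, and each $M_a$ is either $[\epsilon_a]$ or a non-constant monomial in the $[\epsilon_aX^j]$, $j\in J$.
\end{Cor}

\begin{proof}
We have $r(\epsilon_aX^j)=zd\,[\epsilon_aX^j]\,(\kappa-[\epsilon_a])$ with $\kappa:=(u^{-1}-u)/(zd)$. Hence $\cE$ is the $d$-th tensor power of the ring $R\oplus\mathfrak p/(p_0-\kappa)\mathfrak p$, where $\mathfrak p$ is the augmentation ideal of the polynomial ring $R[p_j\,:\,j\in J\cup\{0\}]$. As an $R[p_0]$-module, $\mathfrak p$ is free on $p_0$ and the non-constant monomials in the other variables. These elements therefore form an $R$-basis of $\mathfrak p/(p_0-\kappa)\mathfrak p$.
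\end{proof}

For $f=X-1$ the basis has $2^d-1$ elements, and we recover \cite[Theorem 5.3]{JP}. The other cases give the classification left open in \cite[\S 4]{PA}. For the finite algebras over a field, we can list all the degenerate cases as well.

\begin{Cor}
Let $R=k$ be a field, and let $d'$ be the largest divisor of $d$ which is invertible in $k$. The dimension of the space of $k$-valued Markov traces on $\{Y_{d,n}(z)\}_{n\geq1}$ is given by the following table.
\[\begin{array}{l|cc}
 & u^2\neq1 & u^2=1\\ \hline
z\neq0,\ d'=d & 2^{d}-1 & 2^d-1\\
z\neq0,\ d'<d & 2^{d'}-1 & \infty\\
z=0 & 0 & \infty
\end{array}\]
\end{Cor}

\begin{proof}
We may assume $k$ algebraically closed. Here $B/\fa=A$. With $x:=\sum_s[t^{-s}]t^s$, the ring $\cE=k\oplus\cE^+$ is the coordinate ring of the scheme
\[\{\,x\in A\ :\ zx^2=(u^{-1}-u)\,x\,\}\ .\]
The last row follows at once. Let $z\neq0$.

If $u^2\neq1$, a rescaling identifies this scheme with the scheme of idempotents of $A$. It has $2^{d'}$ points. It is reduced, because the differential of $x^2-x$ at an idempotent $e$ is multiplication by the unit $2e-1$.

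If $u^2=1$, the equation is $x^2=0$. For $d'=d$ we get $\cE\cong(k[y]/(y^2))^{\otimes d}$. For $d'<d$ the scheme contains the line spanned by $\sum_st^s$.
\end{proof}

\begin{Rem}
Map the $\Z/d\Z$-framed affine braid group to $\hY_n$ by $\sigma_i\mapsto uT_i$, $\sigma_0\mapsto X_1$ and $t_j\mapsto t_j$. By the Alexander and Markov theorems for the solid torus \cite{La,CP}, composing with $\rho_n$ gives an invariant of $\Z/d\Z$-framed links in the solid torus, with values in $\cE^+$. By Theorem \ref{mark}, every invariant obtained in this way from a Markov trace on the finite, cyclotomic or affine algebras is a linear image of this one.\hfill$\triangle$
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013); arXiv:0904.4853.

\bibitem{BSW} J. Brundan, A. Savage and B. Webster, \emph{Quantum Frobenius Heisenberg categorification}, J. Pure Appl. Algebra 226 (2022); arXiv:2009.06690.

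\bibitem{CP} M. Chlouveraki and L. Poulain d'Andecy, \emph{Markov traces on affine and cyclotomic Yokonuma--Hecke algebras}, Int. Math. Res. Not. (2016); arXiv:1406.3207.

\bibitem{CW} W. Cui and J. Wan, \emph{Modular representation theory of affine and cyclotomic Yokonuma--Hecke algebras}, arXiv:1506.06570.

\bibitem{ER} J. Espinoza and S. Ryom-Hansen, \emph{Cell structures for the Yokonuma--Hecke algebra and the algebra of braids and ties}, J. Pure Appl. Algebra 222 (2018).

\bibitem{GL} M. Geck and S. Lambropoulou, \emph{Markov traces and knot invariants related to Iwahori--Hecke algebras of type $B$}, J. Reine Angew. Math. 482 (1997).

\bibitem{HK} J. Hoste and M. Kidwell, \emph{Dichromatic link invariants}, Trans. Amer. Math. Soc. 321 (1990).

\bibitem{JP} N. Jacon and L. Poulain d'Andecy, \emph{An isomorphism theorem for Yokonuma--Hecke algebras and applications to link invariants}, Math. Z. 283 (2016); arXiv:1501.06389.

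\bibitem{JL} J. Juyumaya and S. Lambropoulou, \emph{$p$-adic framed braids II}, with an appendix by P. G\'erardin, Adv. Math. 234 (2013).

\bibitem{KMS} R. Kessar, G. Malle and J. Semeraro, \emph{The principal block of a $\Z_\ell$-spets and Yokonuma type algebras}, Algebra Number Theory 17 (2023); arXiv:2106.14499.

\bibitem{La} S. Lambropoulou, \emph{Knot theory related to generalized and cyclotomic Hecke algebras of type $B$}, J. Knot Theory Ramifications 8 (1999).

\bibitem{Lu2} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Lu} G. Lusztig, \emph{Character sheaves on disconnected groups, VII}, Represent. Theory 9 (2005).

\bibitem{MS} A. Mathas and C. Stroppel, \emph{RaFH and CRaFH superalgebras: Frobenius forms, representation theory and respectability}, arXiv:2611.01803.

\bibitem{PA} L. Poulain d'Andecy, \emph{Invariants for links from classical and affine Yokonuma--Hecke algebras}, arXiv:1602.05429.

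\bibitem{Pu} L. Puig, \emph{Alg\`ebres de source de certains blocs des groupes de Chevalley}, Ast\'erisque 181--182 (1990).

\bibitem{RS} D. Rosso and A. Savage, \emph{Quantum affine wreath algebras}, Doc. Math. 25 (2020); arXiv:1902.00143.

\bibitem{Tu} V. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988).

\end{thebibliography}

\end{document}
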